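\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A sharp contraction theorem for generalized Cauchy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We extend Caffarelli's contraction theorem to heavy-tailed measures. Let $V^{-\beta}dx$ and $W^{-\beta}dx$ be probability measures on $\R^d$ with $\nabla^2V\leq\Lambda\Id$ and $\nabla^2W\geq\lambda\Id$. If $\beta\geq d-1$, the Brenier map from the first to the second is Lipschitz with constant $(\Lambda/\lambda)^{\beta/(2\beta-d)}$. This constant is optimal, and so is the range of $\beta$: when $d/2<\beta<d-1$ there may be no Lipschitz transport map at all, although the bound persists if $\sqrt W$ is convex. In particular, the uniformly convex measures for which weighted Beckner inequalities have been studied are all images of generalized Cauchy measures under contractions. Isoperimetric and spectral comparison theorems follow.
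  \medskip

  \noindent\textbf{Keywords:} Contraction theorem, Optimal transport, Generalized Cauchy measures, Beckner inequalities, Convex envelope.
\end{abstract}


\section{Introduction}
\label{sec-1}

Uniformly log-concave measures inherit the functional inequalities of the Gaussian measure. For instance, if $e^{-U}dx$ is a probability measure on $\R^d$ with $\nabla^2U\geq\rho\Id$, $\rho>0$, then it satisfies the Poincar\'e, Beckner and logarithmic Sobolev inequalities with the constants of the Gaussian measure of covariance $\rho^{-1}\Id$. Entropy flows prove these results one at a time, see~\cite{bgl-book}. Caffarelli's contraction theorem~\cite{caffarelli00} gives a single reason for all of them: if $\nabla^2U_1\leq\Lambda\Id$ and $\nabla^2U_2\geq\lambda\Id$, then the Brenier map $T$ from $e^{-U_1}dx$ to $e^{-U_2}dx$ satisfies
\begin{equation}
  \label{eq-caffarelli}
  |T(x)-T(y)|\leq\sqrt{\Lambda/\lambda}\,|x-y|.
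\end{equation}
It also yields the Gaussian isoperimetric comparison and, as E.~Milman observed~\cite{milman18}, a comparison of all the eigenvalues. Other proofs and extensions can be found in~\cite{valdimarsson,kim-milman,fgp,chewi-pooladian}.

For measures with polynomial tails, the part of the Gaussian is played by the generalized Cauchy measure. Given a positive function $\vphi$ and $\beta>d/2$, let $\mu_{\vphi,\beta}$ be the probability measure proportional to $\vphi^{-\beta}dx$. The Cauchy case is $\vphi=1+|x|^2$, for which weighted inequalities were studied in~\cite{bobkov-ledoux,denzler-mccann}, among others. In that case Bakry, Gentil and Scheffer~\cite{bgs} prove that, for $\beta\geq d+1$, $p\in[1+1/(\beta-d),2]$ and $f\geq0$,
\begin{equation}
  \label{eq-bgs}
  \frac{p}{p-1}\left[\int f^2d\mu_{\vphi,\beta}-\left(\int f^{2/p}d\mu_{\vphi,\beta}\right)^{\!p}\right]
  \leq\frac{2}{c(\beta-1)}\int|\nabla f|^2\vphi\,d\mu_{\vphi,\beta},
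\end{equation}
with $c=2$. Nguyen~\cite{nguyen}, then Gentil and Zugmeyer~\cite{gz}, showed that~\eqref{eq-bgs} holds for every $\vphi$ such that $\nabla^2\vphi\geq c\Id$, in a smaller range of $p$. The article~\cite{gz} also covers manifolds satisfying a $CD(0,n)$ condition. For smaller $\beta$, Huguet~\cite{huguet} obtains Poincar\'e inequalities under two-sided bounds on $\nabla^2\vphi$.

These results suggest that the condition $\nabla^2\vphi\geq c\Id$ should force a comparison between the measures themselves. Caffarelli's argument does not give one, because $\log\vphi$ is not convex: differentiating the Monge--Amp\`ere equation twice produces first order terms without a sign. The closest result we know of is due to Carlier, Figalli and Santambrogio~\cite{cfs}. They treat the exponent $\beta=d$, and prove that the Brenier map is Lipschitz under additional growth conditions on the densities, with a constant depending on those conditions. In another finite-dimensional model, the half-sphere, Fathi, Fradelizi, Gozlan and Zugmeyer~\cite{ffgz} found obstructions to a contraction theorem.

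\medskip

We show that the exact analogue of~\eqref{eq-caffarelli} does hold for heavy tails, and we determine for which exponents. The results are the following.
\begin{itemize}
\item In Theorem~\ref{th:contraction}, we consider probability measures $V^{-\beta}dx$ and $W^{-\beta}dx$ such that $\nabla^2V\leq\Lambda\Id$ and $\nabla^2W\geq\lambda\Id$, where $W$ may be infinite outside of a convex set. If $\beta\geq d-1$, the Brenier map satisfies
  \begin{equation}
    \label{eq-main}
    |T(x)-T(y)|\leq\left(\frac{\Lambda}{\lambda}\right)^{\frac{\beta}{2\beta-d}}|x-y|.
  \end{equation}
  No growth, moment or symmetry assumption is made. Equality holds between Cauchy measures, and~\eqref{eq-caffarelli} is the limit $\beta\to\infty$. If $\sqrt W$ is convex, the result holds for all $\beta>d/2$. As far as we know, no sharp estimate was available for any finite $\beta$ when $d\geq2$.
\item In Corollary~\ref{co:model}, we deduce that $\mu_{\vphi,\beta}$ is the image of an explicit Cauchy measure under a contraction whenever $\nabla^2\vphi\geq c\Id$ and $\beta\geq d-1$. Its isoperimetric profile is therefore at least that of the Cauchy measure. If moreover $\nabla^2\vphi\leq\kappa c\Id$, Theorem~\ref{th:transfer} transfers the weighted Beckner inequalities and the lower bounds on all the eigenvalues, up to the factor $\kappa^{d/(2\beta-d)}$.
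\item In Proposition~\ref{pr:threshold}, we show that the threshold $d-1$ is exact. For each $\beta\in(d/2,d-1)$, there is a uniformly convex $\vphi$ such that $\mu_{\vphi,\beta}$ is not the image of the Cauchy measure under any Lipschitz map.
\end{itemize}

The proof does not differentiate the Monge--Amp\`ere equation. We replace the Brenier potential by the smallest function above it whose Hessian is at most $\Id$, and show that this function is a subsolution. Conservation of mass then forces it to be a solution. The use of convex envelopes to prove convexity properties of solutions is due to Alvarez, Lasry and Lions~\cite{all}. What makes it work here is a concavity property of the determinant, Lemma~\ref{le:matrix}, which matches the convexity of $\sqrt{1+|x|^2}$ with no loss.

\medskip

Section~\ref{sec-2} gathers the definitions and the known results that we use. The contraction theorem is proved in Section~\ref{sec-3}, and applied to functional inequalities in Section~\ref{sec-4}. Section~\ref{sec-5} contains two counterexamples, which mark the limits of the comparison.


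\section{Settings and definitions}
\label{sec-2}

Throughout, $d\geq1$ and $\beta>d/2$. Symmetric matrices are compared as quadratic forms, and $K$ denotes a nonempty open convex subset of $\R^d$, possibly $\R^d$ itself.

\begin{defi}[Hessian bounds]
  Let $A$ be a symmetric matrix and $\vphi:K\to\R$. We write $\nabla^2\vphi\geq A$ if $\vphi(x)-\frac12\scal{Ax}{x}$ is convex, and $\nabla^2\vphi\leq A$ if it is concave.
\end{defi}

In both cases $\vphi$ is locally Lipschitz, and no further smoothness is assumed. If $\vphi>0$ and $Z=\int_K\vphi^{-\beta}dx$ is finite, we set $d\mu_{\vphi,\beta}=Z^{-1}\vphi^{-\beta}\mathbf 1_Kdx$.

The functions $a+|x|^2$ all have the same Hessian, while the corresponding measures live at scale $\sqrt a$. A comparison theorem thus needs a normalization, and ours is the total mass.

\begin{defi}[Cauchy model]
  \label{de:model}
  Assume that $\nabla^2\vphi\geq c\Id$ with $c>0$. The Cauchy model of $\vphi$ is the function $\vphi_0(x)=a+\frac c2|x|^2$ on $\R^d$, where $a>0$ is determined by
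  \[
  \int_K\vphi^{-\beta}dx=\int_{\R^d}\vphi_0^{-\beta}dx
  =a^{\frac d2-\beta}\left(\frac{2\pi}{c}\right)^{\frac d2}\frac{\Gamma(\beta-d/2)}{\Gamma(\beta)}.
  \]
\end{defi}

A map $T$ transports $\mu$ to $\nu$ if $\nu(E)=\mu(T^{-1}E)$ for all Borel sets $E$. We rely on the following classical facts. The first is due to Brenier~\cite{brenier} and McCann~\cite{mccann95,mccann97}. The second is Caffarelli's regularity theory~\cite{caffarelli90,caffarelli92}; see~\cite{cordero-figalli} for unbounded domains.

\begin{thrm}[Brenier map]
  \label{th:brenier}
  Let $\mu$ and $\nu$ be probability measures on $\R^d$ with densities $\rho_\mu$ and $\rho_\nu$.
  \begin{enumerate}
  \item[(a)] There is a convex function $u$ such that $T=\nabla u$ transports $\mu$ to $\nu$. The map $T$, called the Brenier map, is unique $\mu$-almost everywhere. Its inverse, defined almost everywhere, is the Brenier map from $\nu$ to $\mu$, and $\mu$-almost everywhere
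    \begin{equation}
      \label{eq-MA}
      \rho_\mu=\rho_\nu(\nabla u)\det\nabla^2u.
    \end{equation}
  \item[(b)] Assume that $\rho_\mu$ is positive and locally Lipschitz on $\R^d$. Assume that $\nu$ is supported by $\ol K$, with $K$ bounded, and that $\rho_\nu$ is positive and Lipschitz on $\ol K$. Then $u\in C^2(\R^d)$, $\nabla u$ takes its values in $\ol K$, and~\eqref{eq-MA} holds everywhere.
  \end{enumerate}
\end{thrm}

The convex envelope $\ol g$ of a function $g$ is the supremum of the affine functions below $g$. The properties we need are standard (compare~\cite{all}), and we include their proof.

\begin{lemm}[Convex envelope]
  \label{le:envelope}
  Let $u\in C^2(\R^d)$ be convex with bounded gradient. Set $g=\frac12|x|^2-u$ and $v=\frac12|x|^2-\ol g$. Then $v$ is convex and $\nabla v$ is $1$-Lipschitz. Every $x\in\R^d$ is a finite convex combination $x=\sum s_ix_i$, with all $s_i>0$, such that for some $\xi\in\R^d$,
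  \begin{equation}
    \label{eq-env1}
    \nabla v(x)=x-\xi,\qquad\nabla u(x_i)=x_i-\xi,\qquad\nabla^2u(x_i)\leq\Id.
  \end{equation}
  If $\nabla v$ is differentiable at $x$, then $\nabla^2v(x)(x_i-x)=x_i-x$ for each $i$, and for all vectors $h_i$, writing $h=\sum s_ih_i$,
  \begin{equation}
    \label{eq-env2}
    \scal{(\Id-\nabla^2v(x))h}{h}\leq\sum s_i\scal{(\Id-\nabla^2u(x_i))h_i}{h_i}.
  \end{equation}
\end{lemm}

\begin{proof}
  The function $g$ is continuous and superlinear, so $\ol g$ is finite. Let $\ell$ be an affine function supporting $\ol g$ at $x$, and let $\xi$ be its gradient. The contact set $\{g=\ell\}$ is compact, and $x$ lies in its convex hull. Indeed, there would otherwise be an affine function $\sigma$, positive at $x$ and negative on the contact set. We would then have $\ell+\eps\sigma\leq g$ for small $\eps>0$, contradicting $\ol g(x)=\ell(x)$.

  Write $x=\sum s_ix_i$ with $s_i>0$ and $g(x_i)=\ell(x_i)$. Each $x_i$ minimizes $g-\ell$, so $\nabla g(x_i)=\xi$ and $\nabla^2g(x_i)\geq0$. In particular $\ol g=\ell$ on the convex hull of the $x_i$. By convexity,
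  \begin{equation}
    \label{eq-env3}
    \ol g\Big(x+\sum s_ih_i\Big)\leq\sum s_i\,g(x_i+h_i),
  \end{equation}
  with equality when all the $h_i$ vanish. Taking $h_i=h$ and using $\nabla^2g\leq\Id$, we get
  \[
  0\leq\ol g(x+h)-\ol g(x)-\scal{\xi}{h}\leq\tfrac12|h|^2.
  \]
  Hence $\nabla\ol g(x)=\xi$, which completes~\eqref{eq-env1}, and $v$ lies above all its tangent planes. Thus $0\leq\nabla^2v\leq\Id$, and $\nabla v$ is $1$-Lipschitz.

  If $\nabla v$ is differentiable at $x$, expanding~\eqref{eq-env3} to second order gives~\eqref{eq-env2}. Finally, $\ol g$ is affine on the segment $[x,x_i]$, so the nonnegative matrix $\nabla^2\ol g(x)=\Id-\nabla^2v(x)$ vanishes on $x_i-x$.
\end{proof}


\section{Contraction under uniform convexity}
\label{sec-3}

\subsection{The contraction theorem}

We state the result with matrix bounds, as is done in~\cite{valdimarsson,chewi-pooladian} for log-concave measures. Given positive definite matrices $A$ and $B$, let
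\begin{equation}
  \label{eq-G}
  G=\left(\frac{\det A}{\det B}\right)^{\frac1{4\beta-2d}}B^{-1/2}\big(B^{1/2}AB^{1/2}\big)^{1/2}B^{-1/2}.
\end{equation}
This matrix is positive definite, and a direct computation gives
\begin{equation}
  \label{eq-G2}
  GBG=(\det G)^{1/\beta}A.
\end{equation}

\begin{thrm}[Contraction theorem]
  \label{th:contraction}
  Let $V:\R^d\to(0,\infty)$ and $W:K\to(0,\infty)$ be such that $d\mu=V^{-\beta}dx$ and $d\nu=W^{-\beta}\mathbf 1_Kdx$ are probability measures, and
  \[
  \nabla^2V\leq A,\qquad\nabla^2W\geq B.
  \]
  Assume one of the following two conditions:
  \begin{enumerate}
  \item[(i)] $\beta\geq d-1$;
  \item[(ii)] $\sqrt W$ is convex.
  \end{enumerate}
  Then the Brenier map $T=\nabla u$ from $\mu$ to $\nu$ satisfies $0\leq\nabla^2u\leq G$. In particular, if $A=\Lambda\Id$ and $B=\lambda\Id$, inequality~\eqref{eq-main} holds.
\end{thrm}

\begin{rmrk}
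  The bound is attained for every $A$, $B$ and $\beta$. Take $V=a+\frac12\scal{Ax}{x}$, with $a$ such that $\mu$ is a probability measure. The image of $\mu$ under $x\mapsto Gx$ corresponds to $W(y)=(\det G)^{1/\beta}V(G^{-1}y)$, and $\nabla^2W=B$ by~\eqref{eq-G2}.
\end{rmrk}

\begin{rmrk}
  Condition (i) is automatic when $d\leq2$. Condition (ii) means that $\nu$ is $(-\frac1{2\beta-d})$-concave in the sense of Borell~\cite{borell}, as the Cauchy measure is. The function $V$ need not be convex.

  To recover~\eqref{eq-caffarelli}, say when $U_1$ grows at least linearly, take $V$ and $W$ proportional to $1+U_1/\beta$ and $1+U_2/\beta$, and let $\beta\to\infty$. The normalizing factors tend to $1$ and the exponent in~\eqref{eq-main} tends to $1/2$.
\end{rmrk}

\begin{proof}[Proof of Theorem~\ref{th:contraction}]
  \emph{Step 1: reduction to a bounded target.} Let $(K_j)$ be an increasing sequence of open convex sets, relatively compact in $K$, with union $K$. The normalized restriction $\nu_j$ of $\nu$ to $K_j$ corresponds to $W_j=\nu(K_j)^{1/\beta}W$. This function is positive and Lipschitz on $\ol{K_j}$, and satisfies the assumptions with $B_j=\nu(K_j)^{1/\beta}B$.

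  Suppose that the theorem is known for the $\nu_j$. Their Brenier potentials, normalized by $u_j(0)=0$, satisfy $0\leq\nabla^2u_j\leq G_j$, where $G_j\to G$. The sequence $\nabla u_j(0)$ is bounded, since $(\nu_j)$ is tight and the image of the unit ball under $\nabla u_j$ has bounded diameter and mass bounded from below. A subsequence of $(u_j)$ thus converges in $C^1_{\mathrm{loc}}$ to a function $u$ with $0\leq\nabla^2u\leq G$. The map $\nabla u$ transports $\mu$ to $\nu$, so it is the Brenier map.

  We may therefore assume that $K$ is bounded and that $W$ is positive and Lipschitz on $\ol K$.

  \medskip
  \emph{Step 2: reduction to $A=B$.} Let $\gamma=(\det G)^{1/(2\beta)}$ and
  \[
  \tilde V(x)=\gamma V(G^{-1/2}x),\qquad\tilde W(y)=\gamma^{-1}W(G^{1/2}y),\qquad\tilde u(x)=u(G^{-1/2}x).
  \]
  Then $\tilde V^{-\beta}$ and $\tilde W^{-\beta}$ are probability densities, and $\nabla\tilde u$ is the Brenier map between them. By~\eqref{eq-G2},
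  \[
  \nabla^2\tilde V\leq\gamma\,G^{-1/2}AG^{-1/2}=\gamma^{-1}G^{1/2}BG^{1/2}\leq\nabla^2\tilde W.
  \]
  Condition (ii) is preserved, and $\nabla^2u\leq G$ is equivalent to $\nabla^2\tilde u\leq\Id$. So we assume from now on that $\nabla^2V\leq A\leq\nabla^2W$, and we have to show that $\nabla^2u\leq\Id$. By Theorem~\ref{th:brenier}(b), $u$ is $C^2$, its gradient takes values in $\ol K$, and everywhere
  \begin{equation}
    \label{eq-MA2}
    \det\nabla^2u=\left(\frac{W(\nabla u)}{V}\right)^{\!\beta}>0.
  \end{equation}

  \medskip
  \emph{Step 3: the envelope is a subsolution.} Let $v$ be given by Lemma~\ref{le:envelope}. By~\eqref{eq-env1}, $\nabla v(x)=\sum s_i\nabla u(x_i)$, so $\nabla v$ also takes values in $\ol K$. We claim that, at every point $x$ where $\nabla v$ is differentiable,
  \begin{equation}
    \label{eq-sub}
    \det\nabla^2v(x)\geq\left(\frac{W(\nabla v(x))}{V(x)}\right)^{\!\beta}.
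  \end{equation}
  Fix such a point, and let $s_i$, $x_i$, $\xi$ be as in the lemma. If all the $x_i$ are equal to $x$, then $\nabla v(x)=\nabla u(x)$, and $\nabla^2v(x)\geq\nabla^2u(x)$ by~\eqref{eq-env2}. The claim then follows from~\eqref{eq-MA2}.

  Otherwise, there is a unit vector $e$ such that $\nabla^2v(x)e=e$. Let $\Theta$ and $\Theta_i$ be the restrictions of the quadratic forms $\nabla^2v(x)$ and $\nabla^2u(x_i)$ to $e^\perp$. Then $0\leq\Theta\leq\Id$ and $0<\Theta_i\leq\Id$. Moreover,
  \begin{equation}
    \label{eq-dets}
    \det\nabla^2v(x)=\det\Theta,\qquad
    \det\nabla^2u(x_i)\leq\scal{\nabla^2u(x_i)e}{e}\det\Theta_i\leq\det\Theta_i,
  \end{equation}
  by Fischer's inequality. When $d=1$, these empty determinants are equal to $1$. Define the increasing function
  \[
  \Psi:[0,1]\to[1,+\infty],\qquad\Psi(r)=\frac1{1-r}.
  \]
  The key estimate is the following one, whose proof is postponed.

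  \begin{lemm}
    \label{le:matrix}
    Let $m\geq0$ be an integer and $n>0$ a real number with $n\geq m$. Let $0\leq\Theta\leq\Id$ and $0<\Theta_i\leq\Id$ be symmetric $m\times m$ matrices, and let $s_i>0$ with $\sum s_i=1$. Assume that for all $h_i\in\R^m$, writing $h=\sum s_ih_i$,
    \[
    \scal{(\Id-\Theta)h}{h}\leq\sum s_i\scal{(\Id-\Theta_i)h_i}{h_i}.
    \]
    Then
    \[
    \Psi\big((\det\Theta)^{1/n}\big)\geq\sum s_i\,\Psi\big((\det\Theta_i)^{1/n}\big).
    \]
  \end{lemm}

  By~\eqref{eq-env2}, the lemma applies to our matrices, with $m=d-1$. We take $n=\beta$ in case (i) and $n=2\beta$ in case (ii), so that $n\geq m$ in both cases.

  Since $\nabla^2V\leq A$, there is a quadratic polynomial $P$ with Hessian $A$ such that $P\geq V$ on $\R^d$ and $P(x)=V(x)$. Being positive, $P$ has the form $b+\frac12|A^{1/2}(z-z_0)|^2$ with $b>0$. Hence $\sqrt P$ is convex. On the convex hull $\Sigma$ of the $x_i$, which is contained in $\xi+\ol K$, define
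  \[
  Q(z)=W(z-\xi),\qquad D=P-Q.
  \]
  The function $D$ is concave, because $\nabla^2W\geq A$. By~\eqref{eq-env1}, \eqref{eq-MA2} and~\eqref{eq-dets},
  \begin{equation}
    \label{eq-vertices}
    \frac{Q(x_i)}{P(x_i)}\leq\frac{W(\nabla u(x_i))}{V(x_i)}\leq(\det\Theta_i)^{1/\beta}\leq1.
  \end{equation}
  So $D\geq0$ at the points $x_i$, and therefore on $\Sigma$. Consider the function
  \[
  F=\Psi\big((Q/P)^{\beta/n}\big):\Sigma\to[1,+\infty].
  \]
  Explicitly,
  \[
  F=\frac{(\sqrt P)^2}{D}\quad\text{in case (i)},\qquad
  F=\frac12+\frac{(\sqrt P+\sqrt Q)^2}{2D}\quad\text{in case (ii)}.
  \]
  The map $(s,t)\mapsto s^2/t$ is convex on $(0,\infty)\times[0,\infty)$, nondecreasing in $s$ and nonincreasing in $t$. In both cases it is evaluated on a positive convex function and a nonnegative concave one, so $F$ is convex. Lemma~\ref{le:matrix} and~\eqref{eq-vertices} now give
  \[
  \Psi\big((\det\Theta)^{1/n}\big)\geq\sum s_i\,\Psi\big((\det\Theta_i)^{1/n}\big)\geq\sum s_iF(x_i)\geq F(x).
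  \]
  This means that $\det\Theta\geq(Q(x)/P(x))^\beta$. Since $Q(x)=W(\nabla v(x))$ and $P(x)=V(x)$, we have proved~\eqref{eq-sub}.

  \medskip
  \emph{Step 4: conservation of mass.} The map $\nabla v$ is Lipschitz, so~\eqref{eq-sub} holds almost everywhere. The preimage of a point $y$ under $\nabla v$ is the subdifferential at $y$ of the Legendre transform of $v$, so it contains at most one point for almost every $y$. By~\eqref{eq-sub} and the area formula, for every Borel function $f\geq0$,
  \[
  \int f(\nabla v)\,d\mu\leq\int f(\nabla v)\,W(\nabla v)^{-\beta}\det\nabla^2v\,dx
  \leq\int_{\ol K}f\,W^{-\beta}dy=\int f\,d\nu.
  \]
  The image of $\mu$ under $\nabla v$ is thus at most $\nu$. Both are probability measures, so they are equal. As $v$ is convex, the uniqueness in Theorem~\ref{th:brenier}(a) gives $\nabla u=\nabla v$. Therefore $\nabla^2u\leq\Id$.
\end{proof}

\subsection{A concavity property of the determinant}

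\begin{proof}[Proof of Lemma~\ref{le:matrix}]
  There is nothing to prove when $m=0$. Replacing $\Theta_i$ by $(1-\eps)\Theta_i$ preserves the assumption, and the conclusion passes to the limit $\eps\to0$. So we may assume that $\Theta_i<\Id$. Set
  \[
  C_i=(\Id-\Theta_i)^{-1}-\Id>0,\qquad\ol C=\sum s_iC_i.
  \]
  Choosing $h_i=(\Id+C_i)(\Id+\ol C)^{-1}h$ in the assumption gives $\Id-\Theta\leq(\Id+\ol C)^{-1}$. Thus
  \[
  \Theta\geq\ol C(\Id+\ol C)^{-1},\qquad\Theta_i=C_i(\Id+C_i)^{-1}.
  \]
  For a positive definite matrix $C$, let
  \[
  H(C)=\log\det(\Id+C)-\log\det C>0.
  \]
  Then $\det\Theta\geq e^{-H(\ol C)}$ and $\det\Theta_i=e^{-H(C_i)}$. Since $\Psi(e^{-t})=\frac12+\frac12\coth\frac t2$, it is enough to prove that
  \[
  C\longmapsto\coth\frac{H(C)}{2n}
  \]
  is concave on positive definite matrices. Denoting by primes the derivatives along a line $t\mapsto C+tE$, with $E$ symmetric, this amounts to
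  \begin{equation}
    \label{eq-concave}
    (H')^2\leq n\tanh\left(\frac{H}{2n}\right)H''.
  \end{equation}
  We may assume that $C$ is diagonal, with entries $c_1,\dots,c_m>0$. Setting $z_j=E_{jj}/(c_j(1+c_j))$, we find $H'=-\sum z_j$ and
  \[
  H''=\sum_{j,k}E_{jk}^2\left(\frac1{c_jc_k}-\frac1{(1+c_j)(1+c_k)}\right)\geq\sum_j(1+2c_j)z_j^2.
  \]
  By the Cauchy--Schwarz inequality,
  \[
  (H')^2\leq H''\sum_j\frac1{1+2c_j}.
  \]
  Now $H=\sum H_j$ with $H_j=\log(1+1/c_j)$, and $1/(1+2c_j)=\tanh(H_j/2)$. The function $\tanh$ is concave on $[0,\infty)$ and vanishes at $0$. Since $m\leq n$, Jensen's inequality yields
  \[
  \frac1n\sum_{j=1}^m\tanh\frac{H_j}2+\left(1-\frac mn\right)\tanh0\leq\tanh\frac H{2n},
  \]
  and~\eqref{eq-concave} follows.
\end{proof}

\begin{rmrk}
  Jensen's inequality is the only place where condition (i) is used. The dimension that enters is $d-1$ rather than $d$ because, away from the contact set, the envelope is affine in one direction.
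\end{rmrk}


\section{Isoperimetric, Beckner and spectral comparisons}
\label{sec-4}

In this section $\vphi:K\to(0,\infty)$ satisfies $\nabla^2\vphi\geq c\Id$ with $c>0$, and $\vphi^{-\beta}$ is integrable. We assume that $\beta\geq d-1$ or that $\sqrt\vphi$ is convex. Let $\vphi_0$ be the Cauchy model of Definition~\ref{de:model}, and write $\mu=\mu_{\vphi,\beta}$ and $\mu_0=\mu_{\vphi_0,\beta}$.

Denoting by $E_\eps$ the open Euclidean $\eps$-neighbourhood of a Borel set $E$, the boundary measure and the isoperimetric profile of $\mu$ are
\[
\mu^+(E)=\liminf_{\eps\to0}\frac{\mu(E_\eps)-\mu(E)}{\eps},\qquad I_\mu(t)=\inf\{\mu^+(E):\mu(E)=t\}.
\]

\begin{coro}[Comparison with the Cauchy measure]
  \label{co:model}
  The Brenier map $T$ from $\mu_0$ to $\mu$ is $1$-Lipschitz, and $\vphi\circ T\leq\vphi_0$ almost everywhere. In particular $I_\mu\geq I_{\mu_0}$ on $(0,1)$.
\end{coro}

\begin{proof}
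  Apply Theorem~\ref{th:contraction} to $V=Z^{1/\beta}\vphi_0$ and $W=Z^{1/\beta}\vphi$, where $Z$ is the common integral of $\vphi_0^{-\beta}$ and $\vphi^{-\beta}$, with $A=B=Z^{1/\beta}c\Id$. Equation~\eqref{eq-MA} reads
  \begin{equation}
    \label{eq-ratio}
    \vphi\circ T=(\det\nabla T)^{1/\beta}\vphi_0,
  \end{equation}
  and $\det\nabla T\leq1$. Finally $(T^{-1}E)_\eps\subset T^{-1}(E_\eps)$, so that $\mu^+(E)\geq\mu_0^+(T^{-1}E)$.
\end{proof}

In the same way, every concentration inequality for Lipschitz functions passes from $\mu_0$ to $\mu$ with the same constants.

We turn to weighted inequalities. For a weight $w>0$ and $k\geq0$, let
\[
\lambda_k(\mu,w)=\inf_{\mathcal F}\ \sup_{f\in\mathcal F\setminus\{0\}}\frac{\int|\nabla f|^2w\,d\mu}{\int f^2d\mu},
\]
where $\mathcal F$ ranges over the $(k+1)$-dimensional subspaces of $L^2(\mu)$ made of bounded Lipschitz functions. For $w=\vphi$, these are the min-max values associated with the operator
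\[
-\vphi\Delta+(\beta-1)\nabla\vphi\cdot\nabla
\]
of~\cite{nguyen,gz}. Let $\lambda_k^*$ be their value for $\vphi=1+|x|^2$ on $\R^d$, which is known explicitly from~\cite{denzler-mccann}. A dilation shows that $\lambda_k(\mu_0,\vphi_0)=\frac c2\lambda_k^*$, and that~\eqref{eq-bgs} holds for $\vphi_0$.

\begin{thrm}[Transfer of weighted inequalities]
  \label{th:transfer}
  There is a weight $w\geq\vphi$, whose law under $\mu$ is the law of $\vphi_0$ under $\mu_0$, with the following properties.
  \begin{itemize}
  \item For all $k\geq0$, $\lambda_k(\mu,w)\geq\frac c2\lambda_k^*$.
  \item If $\beta\geq d+1$, then for all $p\in[1+1/(\beta-d),2]$ and all bounded Lipschitz functions $f\geq0$,
    \[
    \frac p{p-1}\left[\int f^2d\mu-\left(\int f^{2/p}d\mu\right)^{\!p}\right]\leq\frac2{c(\beta-1)}\int|\nabla f|^2w\,d\mu.
    \]
  \end{itemize}
  If moreover $K=\R^d$ and $\nabla^2\vphi\leq\kappa c\Id$, then $w\leq\kappa^{d/(2\beta-d)}\vphi$, and for all $k\geq0$,
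  \begin{equation}
    \label{eq-spectrum}
    \kappa^{-\frac d{2\beta-d}}\,\frac c2\lambda_k^*\leq\lambda_k(\mu,\vphi)\leq\kappa^{\frac{2\beta}{2\beta-d}}\,\frac c2\lambda_k^*.
  \end{equation}
\end{thrm}

\begin{proof}
  Let $T$ be as in Corollary~\ref{co:model}, let $S$ be its inverse, and set $w=\vphi_0\circ S$. This weight has the required law, and $w\geq\vphi$ holds $\mu$-almost everywhere. If $f$ is bounded and Lipschitz, so is $f\circ T$, and its law under $\mu_0$ is the law of $f$ under $\mu$. Since $\mu$ is absolutely continuous, the chain rule applies almost everywhere, and
  \[
  \int|\nabla(f\circ T)|^2\vphi_0\,d\mu_0\leq\int|\nabla f|^2(T)\,\vphi_0\,d\mu_0=\int|\nabla f|^2w\,d\mu.
  \]
  The first property follows from the definition of $\lambda_k$. The second one is~\eqref{eq-bgs} for $\vphi_0$, applied to $f\circ T$.

  Assume now that $K=\R^d$ and $\nabla^2\vphi\leq\kappa c\Id$. As $\sqrt{\vphi_0}$ is convex, Theorem~\ref{th:contraction} applies to the transport from $\mu$ to $\mu_0$. So $S$ is $L$-Lipschitz, with $L=\kappa^{\beta/(2\beta-d)}$, and $\nabla T\geq L^{-1}\Id$. By~\eqref{eq-ratio}, $\vphi_0\leq L^{d/\beta}\vphi\circ T$. This is the bound on $w$, and it gives the first inequality in~\eqref{eq-spectrum}. For the second one, $\vphi\leq\vphi_0\circ S$ yields
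  \[
  \int|\nabla(f\circ S)|^2\vphi\,d\mu\leq L^2\int|\nabla f|^2\vphi_0\,d\mu_0.\qedhere
  \]
\end{proof}

\begin{rmrk}
  The factor $\kappa^{d/(2\beta-d)}$ is at most $\kappa$ when $\beta\geq d$, and it tends to $1$ as $\beta/d\to\infty$. The lower bound in~\eqref{eq-spectrum} is thus a heavy-tailed counterpart of the spectral comparison of~\cite{milman18}. A direct comparison of the densities would cost a factor of order $\kappa^\beta$.

  The same argument transfers any other inequality between the law of $f$ and a weighted integral of its gradient. It does not replace the results of~\cite{nguyen,gz}: in their range of $p$, those hold with the weight $\vphi$ and with no upper bound on the Hessian.
\end{rmrk}


\section{Limits of the comparison}
\label{sec-5}

In this section, $\vphi_0=1+|x|^2$ and $\mu_0=\mu_{\vphi_0,\beta}$. We first show that condition (i) in Theorem~\ref{th:contraction} cannot be weakened, whatever the transport map and whatever the constant.

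\begin{prop}[Optimality of the range]
  \label{pr:threshold}
  Let $d/2<\beta<d-1$. There is a function $\vphi\geq1$ on $\R^d$ with $\nabla^2\vphi\geq2\Id$ such that no Lipschitz map transports $\mu_0$ to $\mu_{\vphi,\beta}$.
\end{prop}

\begin{proof}
  Let $m=2\beta-d$. The measure $\mu_0$ is $(-1/m)$-concave~\cite{borell}. Bobkov's isoperimetric inequality for such measures~\cite{bobkov} states that, for some $\delta>0$ and all Borel sets $E$,
  \begin{equation}
    \label{eq-bobkov}
    \mu_0^+(E)\geq\delta\,\min\big(\mu_0(E),1-\mu_0(E)\big)^{1+1/m}.
  \end{equation}
  An image of $\mu_0$ under an $L$-Lipschitz map satisfies the same inequality with $\delta/L$. Now let $\tau_j=j!$ and
  \[
  \vphi(y)=1+|y|^2+\sum_{j\geq1}\tau_{j+1}\,(|y|-\tau_j)_+,\qquad\mu=\mu_{\vphi,\beta}.
  \]
  The sum is locally finite and convex, so $\nabla^2\vphi\geq2\Id$. For $j\geq3$ and $2\tau_j\leq|y|\leq\tau_{j+1}$, we have
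  \[
  \tfrac12\tau_{j+1}|y|\leq\vphi(y)\leq4\tau_{j+1}|y|.
  \]
  Let $E_j=\{|y|\geq2\tau_j\}$. Evaluating the density on $\partial E_j$, and integrating it over $\{\tau_{j+1}/2\leq|y|\leq\tau_{j+1}\}$, we find a constant $C$ independent of $j$ such that
  \[
  \mu^+(E_j)\leq C\,\tau_j^{d-1-\beta}\tau_{j+1}^{-\beta},\qquad\mu(E_j)\geq C^{-1}\tau_{j+1}^{-m}.
  \]
  Since $m+1-\beta=-(d-1-\beta)<0$, it follows that
  \[
  \frac{\mu^+(E_j)}{\mu(E_j)^{1+1/m}}\leq C^{2+1/m}\left(\frac{\tau_j}{\tau_{j+1}}\right)^{d-1-\beta}\longrightarrow0.
  \]
  As $\mu(E_j)\to0$, the measure $\mu$ satisfies no inequality of the form~\eqref{eq-bobkov}.
\end{proof}

The weighted inequalities of~\cite{gz} are naturally expressed in the conformal metric $\vphi^{-1}dx^2$. One might hope for a contraction with respect to that metric, which would allow $w=\vphi$ in Theorem~\ref{th:transfer}. This is impossible, even for the restriction of the Cauchy measure to a convex set.

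\begin{prop}[No contraction for the conformal metric]
  Let $d\geq2$ and $\beta>d/2$. Let $\nu$ be the normalized restriction of $\mu_0$ to the cylinder $K=\{(y_1,y')\in\R\times\R^{d-1}:|y'|<1\}$. There is no locally Lipschitz map $T$ transporting $\mu_0$ to $\nu$ such that $\|\nabla T\|^2\vphi_0\leq C\,\vphi_0\circ T$ almost everywhere, for some constant $C$.
\end{prop}

\begin{proof}
  Such a map takes its values in $\ol K$, so $\vphi_0\circ T\leq2(1+T_1^2)$. The function $f=\arsinh T_1$ then satisfies $|\nabla f(x)|\leq\sqrt{2C}/|x|$. Since $d\geq2$, its oscillation on an annulus $\{R\leq|x|\leq\eta R\}$ is at most $\sqrt{2C}(\pi+\log\eta)$.

  Let $R_\pm(s)=\min\{|x|:\pm f(x)\geq s\}$, which tends to infinity with $s$. With $s_0=\sqrt{2C}(\pi+\log2)$,
  \[
  \{\pm f\geq s\}\subset\{|x|\geq R_\pm(s)\},\qquad
  \{R_\pm(s)\leq|x|\leq2R_\pm(s)\}\subset\{\pm f\geq s-s_0\}.
  \]
  For large $s$, $\mu_0(\pm f\geq s)=\nu(\pm y_1\geq\sinh s)$ is comparable to $e^{-(2\beta-1)s}$. For large $R$, both $\mu_0(|x|\geq R)$ and $\mu_0(R\leq|x|\leq2R)$ are comparable to $R^{d-2\beta}$. Hence $R_+(s)^{d-2\beta}$ and $R_-(s)^{d-2\beta}$ are both comparable to $e^{-(2\beta-1)s}$, and the ratio $R_+(s)/R_-(s)$ stays bounded above and below. So $f$ oscillates by at least $2s$ on an annulus with bounded $\eta$, which is a contradiction when $s$ is large.
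\end{proof}

This obstruction concerns transport maps only. We do not know whether, for $\beta\geq d+1$, the bound $\lambda_k(\mu_{\vphi,\beta},\vphi)\geq\frac c2\lambda_k^*$ holds for all $k$ under the sole assumption $\nabla^2\vphi\geq c\Id$.


\end{document}
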